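\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[title]{appendix}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{csw}{CSW's theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\NSD}{\mathrm{NSD}}
\newcommand{\NWD}{\mathrm{NWD}}
\newcommand{\eps}{\varepsilon}

\title{\scshape The comparative statics of dominance\\ over given sets of cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curello, Sinander and Whitmeyer characterised the payoff transformations that expand or contract the set of undominated objects whichever subset of cases is contemplated. We characterise them for any given set of cases, and hence for any family of such sets, assuming nothing about the transformation. Contraction is equivalent to monotonicity together with a quasi-convexity condition on averages of two cases. Expansion is equivalent to a supporting-belief condition; for continuous, locally non-satiated transformations, it says that the inverse contracts. We also find the least number of subsets of $n\ge3$ cases that force a transformation to act case by case as in their theorem. It is $n(n+1)/2$ for expansion under strict dominance, $n$ for expansion under weak dominance, and asymptotically $\log_2 n$ for contraction.
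\end{abstract}

\section{Introduction}

A decision-maker who cannot weigh cases against one another can still discard an object when some mixture of objects does better in all of them. What remains is the not-strictly-dominated (NSD) set or the not-weakly-dominated (NWD) set, according to how ties are treated. When the cases are opponents' action profiles, these are a player's undominated actions. When the cases are individuals, the NWD set is the Pareto frontier.

Curello, Sinander and Whitmeyer (2026), henceforth CSW, ask which transformations of payoffs always expand or always contract these sets. They find that such a transformation must act case by case, and must be increasing and convex in each case (for contraction) or, degenerate exceptions aside, increasing and concave (for expansion). Their hypothesis is strong: with $n$ cases, the comparison must hold on each of the $2^n-1$ non-empty sets of cases. When the set of cases is given, as a population usually is, they treat only transformations that are assumed to act case by case. This leaves out insurance, altruism and envy.

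In this paper, we remove the hypothesis. Our main theorem characterises expansion and contraction on an arbitrary set of cases, for an arbitrary transformation. Contraction holds exactly when the transformation is increasing and every weighted average of \emph{two} of its coordinates satisfies a quasi-convexity condition; for continuous transformations, this is ordinary quasi-convexity. Expansion holds exactly when beliefs can be adjusted so as to keep optimal objects optimal. For continuous, locally non-satiated transformations, this says that the transformation has an inverse which satisfies the conditions for contraction.

Our second theorem measures how much of CSW's hypothesis their conclusion needs. Suppose that the comparison is required only on sets of at least $k$ cases. Their conclusion survives for contraction if and only if $k\le n-1$, for NWD expansion if and only if $k\le(n+1)/2$, and for NSD expansion if and only if $k=1$. We also find the smallest families of sets that suffice. With $100$ cases, they have $9$, $100$ and $5050$ members, respectively. For contraction and NSD expansion, we describe all families that suffice. For NWD expansion we do not, but we show that recognising them is coNP-hard.

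In an extension, we drop CSW's assumptions that objects are treated neutrally and separately, and that there are finitely many of them. They leave both extensions open.

We give two applications. In a fixed population, linear altruism contracts the Pareto frontier and envy expands it. In games, the only transformations that never alter a player's undominated actions are positive affine ones, up to a relabelling of opponents' profiles.

\subsection{Related literature}

We build directly on CSW, whose theorem is stated in section~\ref{sec:questions}. Earlier, Weinstein (2016) and Battigalli, Cerreia-Vioglio, Maccheroni and Marinacci (2016) showed that greater risk-aversion expands the NSD set.

In multiobjective optimisation, Neussel and Stein (2025a,b) study transformations that leave efficient sets unchanged. Assuming differentiability, they show that those which also preserve optimality for weighted sums are component-wise, strictly increasing and convex (their objectives are minimised). Our main theorem allows efficient sets to change, and Proposition~\ref{prop:rigid} gives a counterpart of their result with no regularity assumption.

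For continuous maps, our curvature condition is the \emph{natural quasi-convexity} of Tanaka (1994), which is known to be equivalent to quasi-convexity of all non-negative weighted sums of coordinates; see Ararat, Bilir and Mastrogiacomo (2022). That quasi-convexity of a separable sum forces convexity of summands is the theme of Debreu and Koopmans (1982). Lemma~\ref{lem:curv} is a variant of their result and of CSW's Propositions~1 and~2, and its three-object test problems are CSW's. Our use of lexicographic beliefs (Blume, Brandenburger and Dekel, 1991) parallels that of Che, Kim, Kojima and Ryan (2024).

Theorem~\ref{thm:decisive} draws on the completely separating systems of Dickson (1969) and Spencer (1970). Its treatment of NWD expansion is modelled on work on two-colouring hypergraphs (Seymour, 1974) and on sign-solvability (Klee, Ladner and Manber, 1984).

\subsection{Roadmap}

Section~\ref{sec:background} collects background, and section~\ref{sec:setup} poses our questions. Section~\ref{sec:main} answers them in Theorems~\ref{thm:main} and~\ref{thm:decisive}. Section~\ref{sec:appl} gives the applications, and section~\ref{sec:pairs} the extension (Theorem~\ref{thm:pairs}). Longer proofs are in the appendices.

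\section{Background}\label{sec:background}

In this section, we fix terminology and state the classical results that we use.

\subsection{Beliefs and quasi-convexity}

Let $S$ be a non-empty finite set. A \emph{belief} is an element $\mu$ of the set $\Delta(S)$ of probability distributions on $S$, and $\mu\cdot u:=\sum_{s\in S}\mu_su_s$. A \emph{lexicographic belief} is a finite sequence $\Lambda=(\lambda^1,\dots,\lambda^k)$ of beliefs. It has \emph{full support} if each $s\in S$ has positive probability under some $\lambda^j$. The vectors $\Lambda\cdot u:=(\lambda^1\cdot u,\dots,\lambda^k\cdot u)$ are always compared lexicographically.

Write $[v,w]$ for the segment joining $v$ and $w$. A real function $f$ on a set $D$, not necessarily convex, is \emph{quasi-convex} if $f(m)\le\max\{f(v),f(w)\}$ whenever $v,w\in D$ and $m\in[v,w]\cap D$. A \emph{two-case average} on $S$ of a vector-valued map $G$ is a function $\theta G_s+(1-\theta)G_t$, where $s,t\in S$ and $\theta\in[0,1]$.

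\subsection{Four classical theorems}

\begin{itemize}[label=--]
\item \emph{Pearce's lemma} (Pearce, 1984). In a finite problem, an object is not strictly (weakly) dominated by a mixture if and only if it maximises expected payoff under some belief (some full-support belief).
\item \emph{Sierpiński's theorem} (Sierpiński, 1920). A monotone function $\R\to\R$ that is midpoint-concave (midpoint-convex) is concave (convex).
\item \emph{Invariance of domain} (Brouwer, 1912). A continuous injection $\R^k\to\R^k$ is a homeomorphism onto an open set.
\item \emph{Sperner's theorem} (Sperner, 1928). A $k$-element set has at most $\binom{k}{\lfloor k/2\rfloor}$ subsets of which none contains another.
\end{itemize}

\section{Setup}\label{sec:setup}

In this section, we describe CSW's framework and state their theorem.

\subsection{Environment}

The set $\cS$ of \emph{cases} has $n$ elements, where $2\le n<\infty$. A \emph{finite problem} $(X,S,U)$ consists of a non-empty finite set $X$ of \emph{objects}, a non-empty set $S\subseteq\cS$, and a payoff vector $U(x)\in\R^\cS$ for each $x\in X$.

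Let $u_S$ be the restriction of $u$ to $S$. Write $u\ge_Sv$ if $u_s\ge v_s$ for all $s\in S$, write $u>_Sv$ if also $u_S\ne v_S$, and write $u\gg_Sv$ if $u_s>v_s$ for all $s\in S$. We omit the subscript when all coordinates are compared. The vector of ones is $\1$, and the unit vectors are $e_s$.

An object $x$ is \emph{strictly dominated} if $\sum_yp(y)U(y)\gg_SU(x)$ for some $p\in\Delta(X)$, and \emph{weakly dominated} if the same holds with $>_S$. The remaining objects form $\NSD(X,S,U)$ and $\NWD(X,S,U)$, respectively. A dominating mixture can always be taken to put no weight on $x$, and duplicating an object has no effect on dominance.

\subsection{Payoff transformations}

A \emph{transformation} is any map $\Phi:\R^\cS\to\R^\cS$; it replaces $U$ by $\Phi\circ U$. It is \emph{case-wise} if $\Phi_s(u)=\phi_s(u_s)$ for some functions $\phi_s:\R\to\R$. It is \emph{regular} if it is continuous and locally non-satiated, the latter meaning that every $u$ is a limit of points $v$ with $\Phi(v)\gg\Phi(u)$. None of the following examples is case-wise.

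\begin{example}\label{ex:linear}
$\Phi(u)=Au$, where the matrix $A$ has strictly positive entries. This describes insurance if cases are states, and altruism if they are individuals.
\end{example}

\begin{example}\label{ex:envy}
$\Phi_s(u)=u_s-\gamma\sum_t\max\{u_t-u_s,0\}$, where $\gamma>0$. This is the envy component of Fehr and Schmidt's (1999) preferences.
\end{example}

\begin{example}\label{ex:logit}
$\Phi_s(u)=-e^{-u_s}/(1+\sum_te^{-u_t})$.
\end{example}

\subsection{Comparative-statics questions}\label{sec:questions}

We say that $\Phi$ has one of the following properties \emph{on $S$} if the inclusion holds for all $X$ and $U$:
\begin{enumerate}[label=(\arabic*)]
\item $\NSD(X,S,U)\subseteq\NSD(X,S,\Phi\circ U)$,
\item $\NWD(X,S,U)\subseteq\NWD(X,S,\Phi\circ U)$,
\item $\NSD(X,S,\Phi\circ U)\subseteq\NSD(X,S,U)$,
\item $\NWD(X,S,\Phi\circ U)\subseteq\NWD(X,S,U)$.
\end{enumerate}
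It has the property \emph{on a family} $\cF$ of non-empty subsets of $\cS$ if it has it on every member of $\cF$. CSW's Theorem~1 treats the largest family.

\begin{csw}
$\Phi$ has a given property on all non-empty $S\subseteq\cS$ if and only if it is case-wise and the functions $\phi_s$ are
\begin{itemize}[label=--]
\item for (1): weakly increasing, with either all concave or at most one non-constant;
\item for (2): either all concave and strictly increasing, or all constant;
\item for (3) or (4): all convex and strictly increasing.
\end{itemize}
\end{csw}

We call this the \emph{CSW form} for the property. We ask two questions. Which transformations have a given property on a given family? And for which families must they have the CSW form?

\section{Main theorem}\label{sec:main}

It is enough to answer the first question one set at a time.

\begin{theorem}\label{thm:main}
Fix a non-empty $S\subseteq\cS$ and any transformation $\Phi$.
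\begin{enumerate}[label=(\alph*)]
\item Let $\succ$ stand for $\gg_S$ (for $>_S$). Property (3) (property (4)) holds on $S$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $u\succ v$ implies $\Phi(u)\succ\Phi(v)$, and
\item every two-case average $f$ of $\Phi$ on $S$ has $f(u)\le\max\{f(v),f(w)\}$ whenever $m\succ u$ for some $m\in[v,w]$.
\end{enumerate}
If $\Phi$ is continuous, then (ii) may be replaced by the requirement that every such $f$ be quasi-convex.

\item Property (1) holds on $S$ if and only if for every $u$ and every belief $\mu$ on $S$, there is a belief $\Lambda$ on $S$ such that
\[
\mu\cdot v\le\mu\cdot u\quad\text{implies}\quad\Lambda\cdot\Phi(v)\le\Lambda\cdot\Phi(u)\qquad\text{for all $v$.}
\]
Property (2) holds on $S$ if and only if the same is true with $\mu$ ranging over full-support beliefs and $\Lambda$ over full-support lexicographic beliefs.

\item If $\Phi$ is regular, then properties (1) and (2) on $S$ are equivalent. They hold if and only if $\Phi(u)_S=H(u_S)$ for all $u$, where $H$ is a homeomorphism from $\R^S$ onto an open subset of $\R^S$, and $H^{-1}$ is weakly increasing and has quasi-convex two-case averages.
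\end{enumerate}
\end{theorem}

Take $S=\cS$. By part (a), Example~\ref{ex:linear} contracts both undominated sets. So does $\Phi(u)=(\sum_tu_t)^3\1$, which is not convex. The transformation in Example~\ref{ex:logit} has range $\{y\ll0:\sum_ty_t>-1\}$ and the increasing inverse
\[
G_s(y)=\log\Bigl(1+\sum\nolimits_ty_t\Bigr)-\log(-y_s).
\]
The sublevel sets of a two-case average of $G$ are defined by inequalities $1+\sum_ry_r\le c\,(-y_s)^\theta(-y_t)^{1-\theta}$ with $c>0$, so they are convex. By part (c), $\Phi$ expands both undominated sets, although it is bounded and hence not concave.

Under the convexity in CSW's theorem, a mixture that dominates before the transformation still dominates afterwards. In part (a), the mixture may have to change. The proof first reduces arbitrary mixtures to mixtures of two objects. Each case then confines the new mixing weight to an interval, and intervals have a common point as soon as they meet pairwise. This is why two cases at a time suffice. Part (b) is a separation argument. For part (c), invariance of domain shows that the transformation can be inverted, and the argument for part (a) is then applied to the inverse, whose domain need not be convex.

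\begin{remark}
Part (a) compares Arrow--Pratt indices across cases. Suppose that each $\Phi_s$ is $C^2$ with gradient $>0$ everywhere. A $C^2$ function with non-vanishing gradient on an open convex set is quasi-convex if and only if its Hessian is positive semi-definite on the orthogonal complement of the gradient (Crouzeix, 1980). Let $g_s$ and $q_s$ be the first and second derivatives of $\Phi_s$ at $u$ in direction $h$. Then (3) holds on $\cS$ if and only if, for all $u$ and $h$, we have $q_s\ge0$ whenever $g_s=0$, and
\[
-q_s/g_s\le-q_t/g_t\qquad\text{whenever }g_s>0>g_t.
\]
Along any line, the index of each case that gains must be at most that of each case that loses.
\end{remark}

Part (b) is a dual criterion, and is less explicit than the other two parts. The next result shows that no three-object test like theirs is available in general.

\begin{proposition}\label{prop:objects}
Let $k=|S|$. Properties (3) and (4) hold on $S$ if they hold in problems with at most three objects. The same is true of (1) and (2) if $\Phi$ is regular. For arbitrary $\Phi$, it suffices to check (1) and (2) with at most $k+1$ objects. If $k\ge2$, this bound is sharp even among continuous transformations.
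\end{proposition}

\subsection{Decisive families}

Call $\cF$ \emph{decisive} for a property if every transformation having that property on $\cF$ has the CSW form. Call $\cF$ \emph{discriminating} if, for all $s\ne t$, some member contains $s$ but not $t$, and every case belongs to some member with at least two elements.

\begin{theorem}\label{thm:decisive}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A family is decisive for (3) if and only if it is decisive for (4), if and only if it is discriminating. Among regular transformations, the same condition characterises decisiveness for (1) and for (2).
\item A family is decisive for (1) if and only if it contains every set with one or two elements.
\item For non-empty $K\subseteq\{1,\dots,n\}$, the family $\{S:|S|\in K\}$ is decisive for (2) if and only if $\min K\le(n+1)/2$ and $\max K\ge2$. For general families, given as lists of sets, decisiveness for (2) is coNP-hard to decide.
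\item Let $n\ge3$. The least size of a decisive family is $n(n+1)/2$ for (1), is $n$ for (2), and is $\min\{k:\binom{k}{\lfloor k/2\rfloor}\ge n\}$ for (3) and for (4).
\end{enumerate}
\end{theorem}

The family of all non-empty sets meets each condition, so Theorem~\ref{thm:decisive} contains the necessity half of CSW's theorem, and its proof does not use that half. Each sufficiency argument has two steps. We first find cones of directions along which $\Phi_s$ cannot fall, and add them up to cover the half-space $\{h:h_s>0\}$. We then show that this monotonicity, with the comparative statics, forces concavity or convexity. Continuity follows, and with it case-wiseness.

The threshold in part (c) has a simple source. Split the cases into two halves, as evenly as possible, and let the new payoffs be zero-sum between the halves. On a set that meets both halves, nothing is dominated, so expansion holds trivially. Every set with more than $(n+1)/2$ elements meets both.

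\section{Applications}\label{sec:appl}

In this section, the cases are first individuals and then opponents' action profiles.

\subsection{Pareto dominance}

Let $\cS$ be a population, so that $\NWD(X,\cS,U)$ is the Pareto frontier. CSW show that aligning individuals' interests cannot contract the frontier of every sub-population. For the population as a whole, it can. By Theorem~\ref{thm:main}, a linear map $u\mapsto Au$ contracts the frontier if and only if $A$ is non-negative with no zero column. If $A$ is invertible, it expands the frontier if and only if $A^{-1}$ is non-negative. (On the effect of benevolence, compare Bergstrom, 1999.)

For non-linear altruism, curvature matters. Let $n=2$ and $\Phi_s(u)=u_s+\gamma\min\{u_1,u_2\}$ with $\gamma>0$. Then $(\Phi_1+\Phi_2)/2$ is larger at $(\frac12,\frac12)$ than at either $(1,0)$ or $(0,1)$, so contraction fails.

Envy (Example~\ref{ex:envy}) always expands the frontier. If $s$ minimises $v_s-u_s$, then $\Phi_s(v)-\Phi_s(u)\le v_s-u_s$. Hence $\Phi(v)>\Phi(u)$ implies $v>u$. Since $\Phi$ is concave, Jensen's inequality extends this to mixtures, giving property (2) on $\cS$.

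Suppose instead that the comparison must hold for all coalitions of exactly $k\ge2$ individuals. By Theorem~\ref{thm:decisive}, contraction rules out other-regarding preferences whenever $k<n$, whereas expansion rules them out if and only if $k\le(n+1)/2$.

\subsection{Strategic dominance in games}

Let $\cS$ be the set of action profiles of a player's opponents. Iterated deletion of dominated actions only ever produces product sets of profiles. The family of product sets contains all singletons and $\cS$ itself. It is therefore decisive for (3) and (4), and also for (2), by Lemma~\ref{lem:connected} below. It is decisive for (1) if and only if at most one opponent has more than one action.

If the opponents' action sets are held fixed, a form of CSW's conclusion returns for transformations that leave dominance between \emph{pure} actions unchanged.

\begin{proposition}\label{prop:rigid}
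Let $\succ$ be $\gg$ or $>$, and suppose that $u\succ v$ if and only if $\Phi(u)\succ\Phi(v)$. Then $\Phi$ contracts (expands) the corresponding undominated set on $\cS$ if and only if
\[
\Phi_{\pi(s)}(u)=\phi_s(u_s)\qquad\text{for all $s$ and $u$,}
\]
for a permutation $\pi$ of $\cS$ and strictly increasing convex (concave) functions $\phi_s$. In particular, a transformation leaves $\NSD(X,\cS,U)$ unchanged in every finite problem if and only if it has this form with each $\phi_s$ affine, and likewise for $\NWD$.
\end{proposition}

\section{Arbitrary changes of payoffs}\label{sec:pairs}

Writing new payoffs as $\Phi\circ U$ assumes that objects are treated neutrally and separately. To drop both assumptions, take any set $\cX$ of objects and any two payoff functions $U,V:\cX\to\R^S$. Let $\succ$ be $\gg$ for strict dominance and $>$ for weak dominance. Say that \emph{$V$ contracts $U$} if, in every finite $X\subseteq\cX$, each object dominated under $U$ is dominated under $V$. Expansion is the same relation with $U$ and $V$ exchanged.

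\begin{theorem}\label{thm:pairs}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $V$ contracts $U$ if and only if for every $x\in\cX$ and belief $\mu$, there is a belief $\Lambda$ such that, for all $y\in\cX$, $\mu\cdot V(y)\le\mu\cdot V(x)$ implies $\Lambda\cdot U(y)\le\Lambda\cdot U(x)$. For weak dominance, $\mu$ ranges over full-support beliefs and $\Lambda$ over full-support lexicographic beliefs.

\item Suppose that $U(\cX)$ is open. Then $V$ contracts $U$ if and only if it does so in sets of at most three objects, if and only if
\begin{enumerate}[label=(\roman*)]
\item $U(y)\succ U(x)$ implies $V(y)\succ V(x)$, and
\item every two-case average $f$ of $V$ has $f(x)\le\max\{f(y),f(z)\}$ whenever $m\succ U(x)$ for some $m\in[U(y),U(z)]\cap U(\cX)$.
\end{enumerate}

\item Let $U,V:\cX\to\R^\cS$ with $U$ onto, and let $\cF$ be decisive for one of (1)--(4). If that inclusion holds with $V$ in place of $\Phi\circ U$, for all finite $X\subseteq\cX$ and all $S\in\cF$, then $V=\Phi\circ U$ for some $\Phi$ of the CSW form.
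\end{enumerate}
\end{theorem}

Part (c) says that when all payoff vectors are available, objects with equal old payoffs must receive equal new ones. The map $\Phi$ may depend on $U$, as it does when payoffs are measured against a status quo object.

\begin{proof}[Proof of part (c)]
Choose $\sigma:\R^\cS\to\cX$ with $U(\sigma(u))=u$ for all $u$. Then $\Phi:=V\circ\sigma$ has the property on $\cF$, so it has the CSW form. Given $x$, redefine $\sigma$ at $U(x)$ to equal $x$. This gives a second case-wise map, which agrees with $\Phi$ except perhaps at $U(x)$. Since $n\ge2$, they agree there too, so $V(x)=\Phi(U(x))$.
\end{proof}

\begin{remark}
All of our characterisations hold for infinite sets of objects, with mixtures taken to be probability measures under which payoffs are integrable. Indeed, the mean of an integrable random vector in $\R^S$ lies in the convex hull of its range, so an object is dominated if and only if it is dominated within some finite subset.
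\end{remark}

\begin{appendices}

\section{Proof of Theorem \ref{thm:pairs}(a) and (b)}

\begin{proof}[Proof of part (a)]
Suppose that the condition holds, and that $x$ is undominated under $V$ in a finite set $X$. Pearce's lemma gives a $\mu$ under which $x$ is optimal in $X$. For the associated $\Lambda$, every mixture $m$ of $U(X)$ has $\Lambda\cdot(m-U(x))\le0$. But $\Lambda\cdot d>0$ whenever $d\succ0$. So $x$ is undominated under $U$.

Conversely, suppose that $V$ contracts $U$, and fix $x$ and $\mu$. Let $K$ be the convex cone generated by the vectors $U(y)-U(x)$ with $\mu\cdot V(y)\le\mu\cdot V(x)$. It contains no $d\succ0$, since otherwise $x$ would be dominated under $U$ in a finite set in which it maximises $\mu\cdot V$. For strict dominance, separating $K$ from the open positive orthant gives $\Lambda$.

For weak dominance, let $C_0:=K-\R^S_+$. This convex cone contains every $-e_s$ and no $e_s$. As long as $C_j$ is not a linear subspace, $0$ is not in its relative interior, so there is a vector $\ell^{j+1}$ whose inner product is non-positive on $C_j$ and not identically zero there. Let $C_{j+1}:=\{d\in C_j:\ell^{j+1}\cdot d=0\}$. The dimension falls at each step, so some $C_k$ with $k\ge1$ is a subspace.

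Every $d\in C_0$ has $(\ell^1\cdot d,\dots,\ell^k\cdot d)\le0$ lexicographically, with equality only if $d\in C_k$. As $-e_s\notin C_k$, the sequence $(\ell^1_s,\dots,\ell^k_s)$ is lexicographically positive for each $s$. Put $\lambda^j:=\sum_{i\le j}M^{j-i}\ell^i$. This does not change lexicographic comparisons, and for large $M$ we have $\lambda^j>0$ for all $j$ and $\lambda^k\gg0$. Normalising gives $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:helly}
Let $a,b,c\in\R^S$. Some point of $[b,c]$ is $\ge a$ if and only if $f(a)\le\max\{f(b),f(c)\}$ for every $f$ of the form $f(u)=\theta u_s+(1-\theta)u_t$, with $s,t\in S$ and $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, consider the compact intervals $I_s:=\{\beta\in[0,1]:\beta b_s+(1-\beta)c_s\ge a_s\}$. If $I_s\cap I_t$ were empty, the planar segment from $(b_s,b_t)$ to $(c_s,c_t)$ would miss the quadrant $(a_s,a_t)+\R^2_+$. A line separating them strictly would have a non-negative normal, and would give an $f$ violating the condition. So the intervals meet pairwise, and hence have a common point.
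\end{proof}

\begin{proof}[Proof of part (b)]
Let $D:=U(\cX)$. By Lemma~\ref{lem:helly}, (ii) is equivalent to:
\begin{quote}
(ii$'$) if $m\succ U(x)$ for some $m\in[U(y),U(z)]\cap D$, then some point of $[V(y),V(z)]$ is $\ge V(x)$.
\end{quote}
Contraction in $\{x,y\}$ gives (i), and contraction in $\{x,y,z\}$ gives (ii$'$). It remains to deduce contraction from (i) and (ii$'$). Suppose that
\[
m:=\sum_{i=1}^kp_iU(y_i)\succ U(x),
\]
where the $p_i$ are strictly positive and sum to one. Let $d:=m-U(x)\succ0$.

\emph{Step 1: if $U(x)$ and all $U(y_i)$ lie in an open ball $B\subseteq D$, then some mixture of the $V(y_i)$ is $\ge V(x)$.} We use induction on $k$, the case $k=1$ being (i). For $k\ge2$, write $m=\alpha m'+(1-\alpha)U(y_k)$, where $m'$ is a mixture of $U(y_1),\dots,U(y_{k-1})$. Choose $\eta\in(0,1)$ with $m'-\eta d\in B$, and an object $y'$ with $U(y')=m'-\eta d$. By induction, some mixture of $V(y_1),\dots,V(y_{k-1})$ is $\ge V(y')$. The point
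\[
\alpha U(y')+(1-\alpha)U(y_k)=U(x)+(1-\alpha\eta)d
\]
lies in $B$ and is $\succ U(x)$. By (ii$'$), some mixture of $V(y')$ and $V(y_k)$ is $\ge V(x)$, which completes the induction.

\emph{Step 2: the general case.} Let $u:=U(x)$, and take an open ball $B\subseteq D$ around $u$. For small $\delta\in(0,1)$, the points $m_i:=u+\delta(U(y_i)-u)$ lie in $B$, and there are objects $x'$ and $y_i'$ with
\[
U(x')=u+\tfrac\delta3d\in B,\qquad U(y_i')=m_i-\tfrac\delta3d\in B.
\]
Then $\sum_ip_iU(y_i')=u+\frac{2\delta}3d\succ U(x')\succ u$. By Step 1 and (i), some mixture of the $V(y_i')$ is $\succ V(x)$. Since $m_i\in[U(x),U(y_i)]\cap D$ and $m_i\succ U(y_i')$, (ii$'$) shows that each $V(y_i')$ is $\le$ a point of $[V(x),V(y_i)]$. Hence $x$ is dominated under $V$ in $\{x,y_1,\dots,y_k\}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:objects}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
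For (a), apply Theorem~\ref{thm:pairs}(b) with $\cX=\R^\cS$, $U(u)=u_S$ and $V(u)=\Phi(u)_S$. Given (i), quasi-convexity implies (ii), because $f(u)\le f(m)$. If $\Phi$ is continuous, then (ii) implies quasi-convexity: take $u=m-\eps\1$ and let $\eps\downarrow0$. For (b), apply Theorem~\ref{thm:pairs}(a) with the roles of these $U$ and $V$ exchanged.

For (c), let $\Phi$ be regular and have property (1) or (2) on $S$. Two-object problems show that $\Phi(v)\gg_S\Phi(u)$ implies $v\ge_Su$. Suppose that $\Phi(u)_S=\Phi(u')_S$. Then $u$ is a limit of points $v$ with $\Phi(v)\gg_S\Phi(u')$, so $u\ge_Su'$. By symmetry,
\begin{equation}\label{eq:inj}
\Phi(u)_S=\Phi(u')_S\quad\text{implies}\quad u_S=u'_S.\tag{$*$}
\end{equation}
Write $u=(a,z)$ with $a=u_S$. For each $z$, the map $H_z(a):=\Phi(a,z)_S$ is a continuous injection $\R^S\to\R^S$, hence a homeomorphism onto an open set. Fix $a$ and $z$. For $z'$ near $z$, the point $H_{z'}(a)$ lies in that open set, so equals $H_z(a')$ for some $a'$, and $a'=a$ by \eqref{eq:inj}. Thus $H_z(a)$ is locally constant in $z$, and therefore constant. So $\Phi(u)_S=H(u_S)$, with $H$ a homeomorphism onto an open set $D$.

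Now take any $\Phi$ of this form, and let $G:=H^{-1}$. Expansion on $S$ says that $G$ contracts the identity on $\cX=D$, so Theorem~\ref{thm:pairs}(b) applies. If $G$ preserves $\gg$ or $>$, then it is weakly increasing, by continuity. If it is weakly increasing, then it preserves $>$ because it is injective, and $\gg$ because it is open. So (i) is equivalent to weak monotonicity, for either kind of dominance. Given (i), condition (ii) is equivalent to quasi-convexity of the two-case averages, as in part (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:objects}]
The three-object claims follow from Theorem~\ref{thm:pairs}(b), since the construction of $H$ used only two-object problems.

Suppose that $x$ is dominated after the transformation. Move the dominating point in direction $\1$ to the boundary of the polytope of attainable payoffs in $\R^S$. It then lies in a face of dimension at most $k-1$, so it is a mixture of at most $k$ objects, by Carathéodory's theorem. Hence $k+1$ objects suffice.

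For sharpness, let $S=\{1,\dots,k\}$ and $c:=\1/(k+1)\in\R^S$. Take a continuous $\gamma:\R\to\bigcup_s[c,e_s]$ with $\gamma(s)=e_s$ for $s\in S$ and $\gamma(k+1)=c$. Let $\Phi(u)_S:=\gamma(u_1)$, with any other coordinates zero. Among the objects with payoffs $\1,2\cdot\1,\dots,(k+1)\1$, the last is undominated. After the transformation it pays $c\ll\frac1k\sum_se_s$, so (1) and (2) fail.

With at most $k$ objects, however, nothing is weakly dominated after the transformation. An object then pays $c+a(e_r-c)$ for some $r$ and $a\ge0$. A mixture of the others pays $c+\sum_sb_s(e_s-c)$, where $b\ge0$ has a zero coordinate. Let $g:=b-ae_r$ and $B:=\sum_sg_s$. The second payoff minus the first is $g-Bc$, whose coordinates sum to $B/(k+1)$. If $g-Bc>0$, then $B>0$, so $b\ge g\gg0$, a contradiction.
\end{proof}

\section{Four lemmata}

Say that $\Phi$ is \emph{monotone at $s$} if $u_s>v_s$ implies $\Phi_s(u)\ge\Phi_s(v)$. In that event, define
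\[
\phi_s^-(a):=\sup\{\Phi_s(u):u_s<a\},\qquad\phi_s^+(a):=\inf\{\Phi_s(u):u_s>a\}.
\]
These functions are finite and weakly increasing, the first left-continuous and the second right-continuous. They satisfy
\begin{equation}\label{eq:sand}
\phi_s^+(u_s-\eps)\le\phi_s^-(u_s)\le\Phi_s(u)\le\phi_s^+(u_s)\le\phi_s^-(u_s+\eps)\quad\text{for all }\eps>0.\tag{$\dagger$}
\end{equation}
They therefore agree outside a countable set. If either is continuous, they agree everywhere, and $\Phi_s$ depends on $u_s$ alone.

A \emph{sign cone} is a product $\prod_tC_t$ in which each factor is $(0,\infty)$, $(-\infty,0)$ or $\R$. It is \emph{good for $s$} if $C_s=(0,\infty)$ and $\Phi_s(u+h)\ge\Phi_s(u)$ for all $u$ and all $h$ in the cone.

\begin{lemma}\label{lem:cones}
Suppose that for each $t\ne s$, some cone good for $s$ allows $h_t>0$, and some cone good for $s$ allows $h_t<0$. Then $\Phi$ is monotone at $s$.
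\end{lemma}

\begin{proof}
The Minkowski sum of these cones is $\{h:h_s>0\}$. So any such $h$ is a sum of steps along which $\Phi_s$ does not fall.
\end{proof}

\begin{lemma}\label{lem:incr}
Let $g:\R\to\R$ be weakly increasing and non-constant, and let $\rho>1$. There are equally spaced $a<b<c$ with $g(b)-g(a)<\rho\,[g(c)-g(b)]$. There are also equally spaced $a<b<c$ with $g(c)-g(b)<\rho\,[g(b)-g(a)]$.
\end{lemma}

\begin{proof}
Suppose that the first claim fails. Cutting $[z-1,z+1]$ into $2N$ equal pieces gives $g(z)-g(z-1)\ge\rho^N[g(z+1)-g(z)]$. As $N$ is arbitrary, $g(z+1)=g(z)$ for every $z$, so $g$ is constant. For the second claim, apply the first to $a\mapsto-g(-a)$.
\end{proof}

\begin{lemma}\label{lem:curv}
Let $|S|\ge2$. Suppose that for each $s\in S$, $\Phi$ is monotone at $s$ and $\Phi_s$ is non-constant. If $\Phi$ has property (1) or (2) on $S$, then $\Phi_s(u)=\phi_s(u_s)$ with $\phi_s$ concave, for each $s\in S$. If it has property (3) or (4) on $S$, the same holds with $\phi_s$ convex.
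\end{lemma}

\begin{proof}
Fix $s\ne t$ in $S$. Concave and convex functions on $\R$ are continuous, so it suffices to show that $\phi_s^+$ is concave, or that $\phi_s^-$ is convex.

\emph{Expansion.} Write $\phi_r:=\phi_r^+$, and let $\phi$ act case by case. Suppose that $\phi_s$ is not concave. By Sierpiński's theorem, there are equally spaced $a<b<c$ and a $\theta\in(0,\frac12)$ for which the first inequality below holds. Lemma~\ref{lem:incr}, with $\rho=(1-\theta)/\theta$, gives equally spaced $a'<b'<c'$ for which the second holds:
\[
\phi_s(b)<\theta\phi_s(c)+(1-\theta)\phi_s(a),\qquad\phi_t(b')<\theta\phi_t(a')+(1-\theta)\phi_t(c').
\]
Let $u,v,w$ have $(s,t)$-coordinates $(b,b')$, $(c,a')$ and $(a,c')$. For other $r\in S$, choose $v_r=w_r$ and $u_r$ with $\phi_r(v_r)>\phi_r(u_r)$. By right-continuity and \eqref{eq:sand}, for small $\eps>0$,
\[
\theta\Phi(v+\eps\1)+(1-\theta)\Phi(w+\eps\1)\gg_S\Phi(u+2\eps\1).
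\]
Yet no mixture of $v+\eps\1$ and $w+\eps\1$ is $\ge_Su+2\eps\1$: its weight on the first would have to exceed $\frac12$ in case $s$ and be below $\frac12$ in case $t$. So (1) and (2) both fail.

\emph{Contraction.} Write $\phi_r:=\phi_r^-$, and suppose that $\phi_s$ is not convex. In the same way, we find $\theta\in(\frac12,1)$ and equally spaced triples with
\[
\phi_s(b)>\theta\phi_s(c)+(1-\theta)\phi_s(a),\qquad\phi_t(b')>\theta\phi_t(a')+(1-\theta)\phi_t(c').
\]
By left-continuity, these persist when $b$ and $b'$ are lowered by a small $2\eps$. Let $v,w$ have $(s,t)$-coordinates $(c,a')$ and $(a,c')$, and let $u:=(v+w)/2$. Then $u-2\eps\1$ is strictly dominated by a mixture of $v-\eps\1$ and $w-\eps\1$. Either (3) or (4), together with \eqref{eq:sand}, gives a $\beta\in[0,1]$ with
\[
\beta\phi(v)+(1-\beta)\phi(w)\ge_S\phi(u-2\eps\1).
\]
Case $s$ requires $\beta>\theta$ and case $t$ requires $\beta<\theta$, a contradiction.
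\end{proof}

Suppose that $\Phi$ has property (2) on $S$, and write $d:=\Phi(u+h)-\Phi(u)$. Two-object problems give the \emph{sign rule}:
\[
d>_S0\text{ implies }h>_S0,\qquad\text{and}\qquad0>_Sd\text{ implies }0>_Sh.
\]
Call a vector \emph{mixed on $S$} if it has both a strictly positive and a strictly negative coordinate in $S$. By the sign rule, if $h$ is mixed on $S$, then $d$ is zero or mixed on $S$. Call $\cF$ \emph{connected} if the graph on $\cS$ joining cases that share a member of $\cF$ is connected.

\begin{lemma}\label{lem:connected}
If $\cF$ is connected, and $\Phi$ has property (2) on $\cF$ and is monotone at every case, then $\Phi$ has the CSW form.
\end{lemma}

\begin{proof}
Let $s\ne t$ belong to $S\in\cF$, with $\Phi_t$ non-constant. Suppose that $\phi_s^+$ is constant on a non-trivial interval. Choose $u,v$ with $u_s<v_s$ in the interior of that interval, with $u_r>v_r$ for all $r\ne s$, and with $\Phi_t(u)>\Phi_t(v)$. By \eqref{eq:sand}, $\Phi(u)>_S\Phi(v)$, which contradicts the sign rule. So $\phi_s^+$ is strictly increasing. By connectedness, either $\Phi$ is constant or every $\phi_s^+$ is strictly increasing. In the latter event, apply Lemma~\ref{lem:curv}.
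\end{proof}

\section{Proof of Theorem \ref{thm:decisive}}

\begin{proof}[Proof of part (a)]
Let $\cF$ be discriminating, and let $\Phi$ have property (3) or (4) on it. By Theorem~\ref{thm:main}(a)(i), the cone $\{h:h\gg_S0\}$ is good for $s$ whenever $s\in S\in\cF$. By Lemma~\ref{lem:cones}, $\Phi$ is monotone at every case.

Under (3), each map $a\mapsto\Phi_s(a\1)$ is strictly increasing. Under (4), choose $c\in\R$ with $\phi_r^-(c)=\phi_r^+(c)$ for all $r$, and vary $u_s$ while holding every other coordinate at $c$. By \eqref{eq:sand}, $\Phi_r(u)$ stays fixed for $r\ne s$, so Theorem~\ref{thm:main}(a)(i) forces $\Phi_s(u)$ to be strictly increasing in $u_s$. In both events, Lemma~\ref{lem:curv} gives the CSW form.

Next, let $\Phi$ be regular and have property (1) or (2) on $\cF$. By Theorem~\ref{thm:main}(c), $\Phi(u)_S$ depends only on $u_S$ for each $S\in\cF$. So $\Phi_s$ does not depend on $u_t$ for any $t\ne s$, and $\Phi$ is case-wise. Each $\phi_s$ is strictly increasing, again by Theorem~\ref{thm:main}(c), and concave by Lemma~\ref{lem:curv}.

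Conversely, suppose that $\cF$ is not discriminating. We alter one coordinate of the identity map. If every member containing $s$ contains some fixed $t\ne s$, then $\Phi_s(u)=u_s+u_t$ gives (3) and (4) on $\cF$, and $\Phi_s(u)=u_s-u_t$ gives (1) and (2). If the only member containing $s$ is $\{s\}$, then $\Phi_s(u)=u_s^3$ gives all four. These maps are regular, and none has the CSW form.
\end{proof}

\begin{proof}[Proof of part (b)]
Property (1) on $\{s\}$ says that $u_s\ge v_s$ implies $\Phi_s(u)\ge\Phi_s(v)$. So the singletons make $\Phi$ case-wise and weakly increasing. If at least two of the $\phi_s$ are non-constant, Lemma~\ref{lem:curv}, applied to pairs, makes them all concave.

Conversely, nothing is strictly dominated on a set containing a case with constant payoff. If $\{s\}\notin\cF$, take $\Phi_s(u)=-u_s$. If $\{s,t\}\notin\cF$, take $\Phi_s(u)=e^{u_s}$ and $\Phi_t(u)=u_t$. With all other coordinates zero, these maps have property (1) on $\cF$ but not the CSW form.
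\end{proof}

For the remaining parts, note the following obstruction. \emph{If some $z\ne0$ is zero or mixed on every member of $\cF$, then $\cF$ is not decisive for (2).} Indeed, under $\Phi(u)=(\sum_tu_t)z$, nothing is weakly dominated on any member of $\cF$, and $\Phi$ is not case-wise. Below, $d$ always denotes $\Phi(u+h)-\Phi(u)$, for an arbitrary $u$.

\begin{proof}[Proof of the first claim in part (c)]
If $\max K=1$, then cubing each coordinate is a counterexample. If $\min K>(n+1)/2$, apply the obstruction to a $z$ with $\lceil n/2\rceil$ positive and $\lfloor n/2\rfloor$ negative coordinates.

Now let $k:=\min K\le(n+1)/2$ and $\max K\ge2$, and let $\Phi$ have property (2) on the family. Let $h$ have no zero coordinate and at most two positive ones, with $h_s>0$. Suppose that $d_s<0$.

If at least $k$ coordinates of $d$ are non-positive, then $0>_Sd$ for some $k$-element set $S\ni s$, contrary to the sign rule. Otherwise, at least $n-k+1\ge\max\{k,2\}$ coordinates of $d$ are strictly positive. Each lies in a $k$-element set $S$ with $d\gg_S0$, so $h$ is positive at all of them. Counting $s$, this gives $h$ three positive coordinates, a contradiction.

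Hence $d_s\ge0$. Lemma~\ref{lem:cones} shows that $\Phi$ is monotone at every case, and Lemma~\ref{lem:connected} applies.
\end{proof}

\begin{proof}[Proof of the second claim in part (c)]
Take a Boolean formula in conjunctive normal form, with non-empty clauses. For $j=1,\dots,4$, create a case $o^j$ and a case $\ell^j$ for each literal $\ell$. Let $\cF$ consist of
\begin{itemize}[label=--]
\item $\{x^j,\bar x^j\}$ and $\{x^j,\bar x^j,o^j\}$, for each variable $x$ and each $j$;
\item $\{\ell^j:\ell\in C\}\cup\{o^j\}$, for each clause $C$ and each $j$;
\item $\{o^1,o^2,\ell^j\}$ and $\{o^3,o^4,\ell^j\}$, for each literal $\ell$ and each $j$.
\end{itemize}
This family is connected and has polynomial size. We show that it is decisive for (2) if and only if the formula is unsatisfiable.

Given a satisfying assignment, let $z$ equal $(-1)^j$ at $o^j$ and at the false literals of copy $j$, and $-(-1)^j$ at its true literals. Then $z$ is mixed on every member, so $\cF$ is not decisive.

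Now let the formula be unsatisfiable, and let $\Phi$ have property (2) on $\cF$. Fix $j$. Let $h$ be positive at $o^j$ and mixed on each $\{x^j,\bar x^j\}$, and suppose that $d$ is negative at $o^j$. Then $d$ is mixed on each $\{x^j,\bar x^j,o^j\}$. It is therefore non-zero, and so mixed, on each $\{x^j,\bar x^j\}$. Declare a literal true where $d$ is positive. Some clause is false, so $d$ is strictly negative on that clause's set. This set contains $o^j$, contrary to the sign rule. By Lemma~\ref{lem:cones}, $\Phi$ is monotone at $o^j$.

Next, let $h$ be positive at $\ell^j$ and negative at $o^1$ and $o^2$. Then $d$ is non-positive at $o^1$ and $o^2$, and is zero or mixed on $\{o^1,o^2,\ell^j\}$, so it is non-negative at $\ell^j$. The same holds with $o^3$ and $o^4$. By Lemma~\ref{lem:cones}, $\Phi$ is monotone at $\ell^j$, and Lemma~\ref{lem:connected} applies.
\end{proof}

\begin{proof}[Proof of part (d)]
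The count for (1) follows from part (b).

For (3) and (4), we follow Spencer (1970). If $\{S_1,\dots,S_k\}$ is discriminating, then none of the $n$ sets $I_s:=\{j:s\in S_j\}$ contains another, so $n\le\binom k{\lfloor k/2\rfloor}$. Conversely, given this inequality, choose distinct sets $I_s\subseteq\{1,\dots,k\}$ of size $\lceil k/2\rceil$. Each is disjoint from at most one of the others, so meets another, as $n\ge3$. The non-empty sets $\{s:j\in I_s\}$ therefore form a discriminating family.

For (2), if $|\cF|<n$, then some $z\ne0$ sums to zero on every member, and the obstruction applies. For the upper bound, fix $o\in\cS$ and let $T:=\cS\setminus\{o\}$. Let $\cF$ consist of $T$ and the $n-1$ pairs $\{o,t\}$ with $t\in T$, and let $\Phi$ have property (2) on $\cF$. We examine two kinds of cone.

First, let $h$ be negative at $o$ and positive on $T$. Then $\operatorname{sgn}d_t=-\operatorname{sgn}d_o$ for all $t\in T$. The sign rule on $T$ excludes $d_o>0$. So this cone is good for every $t\in T$.

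Second, fix $t\in T$, and let $h$ be positive at $o$ and $t$ and negative elsewhere. Then $\operatorname{sgn}d_r=-\operatorname{sgn}d_o$ for all $r$ in the non-empty set $T\setminus\{t\}$. Since $d$ is zero or mixed on $T$, we get $\operatorname{sgn}d_t=\operatorname{sgn}d_o$. The sign rule on $\{o,t\}$ excludes a negative common sign. So this cone is good for both $o$ and $t$.

The two cones good for $t$ have opposite signs at every other case. The cones good for $o$ allow both signs at each $t\in T$. Lemmata~\ref{lem:cones} and~\ref{lem:connected} show that $\cF$ is decisive.
\end{proof}

\section{Proof of Proposition \ref{prop:rigid}}

Permuting coordinates does not affect dominance on $\cS$, so sufficiency follows from CSW's theorem. For necessity, we use the standard example from the theory of order dimension (Dushnik and Miller, 1941).

The hypothesis shows that $u\gg v$ implies $\Phi(u)\ge\Phi(v)$. It also shows that $\Phi(u)\ge\Phi(v)$ implies $u\ge v$: for every $\eps>0$ we have $\Phi(u)\succ\Phi(v-\eps\1)$, and so $u\succ v-\eps\1$.

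Fix $M>0$. For $s\in\cS$ and $-M<\beta<\alpha<M$, let $a$ equal $\alpha$ at $s$ and $-M$ elsewhere, and let $b$ equal $\beta$ at $s$ and $M$ elsewhere. As $b\not\ge a$, the set $R(s,\alpha,\beta):=\{r:\Phi_r(a)>\Phi_r(b)\}$ is non-empty. If $a',b'$ are built in the same way for some $t\ne s$, then $b\gg a'$ and $b'\gg a$. A coordinate $r$ belonging to both sets would satisfy
\[
\Phi_r(a)>\Phi_r(b)\ge\Phi_r(a')>\Phi_r(b')\ge\Phi_r(a),
\]
which is impossible. So the $n$ sets $\bigcup_{\alpha,\beta}R(s,\alpha,\beta)$ are non-empty and disjoint. They are therefore singletons $\{\pi(s)\}$, for a permutation $\pi$.

Let $u,v\in(-M,M)^\cS$ with $u_s>v_s$, and choose $v_s<\beta<\alpha<u_s$. Then $u\gg a$ and $b\gg v$, so $\Phi_{\pi(s)}(u)>\Phi_{\pi(s)}(v)$. Some one permutation serves for arbitrarily large $M$, so this holds for all $u,v$ with $u_s>v_s$. Lemma~\ref{lem:curv}, applied to $(\Phi_{\pi(s)})_{s\in\cS}$, gives the stated form.

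Finally, if $\Phi$ leaves an undominated set unchanged, then two-object problems give the hypothesis, and each $\phi_s$ is both convex and concave.\qed

\end{appendices}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}
\everypar{\hangindent=1.5em}

Ararat, Ç., Bilir, B., \& Mastrogiacomo, E. (2022). Decomposable sums and their implications on naturally quasiconvex risk measures. arXiv:2201.05686.

Battigalli, P., Cerreia-Vioglio, S., Maccheroni, F., \& Marinacci, M. (2016). A note on comparative ambiguity aversion and justifiability. \emph{Econometrica}, 84.

Bergstrom, T. (1999). Systems of benevolent utility functions. \emph{Journal of Public Economic Theory}, 1.

Blume, L., Brandenburger, A., \& Dekel, E. (1991). Lexicographic probabilities and choice under uncertainty. \emph{Econometrica}, 59.

Brouwer, L. E. J. (1912). Beweis der Invarianz des $n$-dimensionalen Gebiets. \emph{Mathematische Annalen}, 71.

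Che, Y.-K., Kim, J., Kojima, F., \& Ryan, C. T. (2024). `Near' weighted utilitarian characterizations of Pareto optima. \emph{Econometrica}, 92.

Crouzeix, J.-P. (1980). A second order condition for quasiconvexity. \emph{Mathematical Programming}, 18.

Curello, G., Sinander, L., \& Whitmeyer, M. (2026). The comparative statics of dominance. arXiv:2512.15341, version of 12 August 2026.

Debreu, G., \& Koopmans, T. C. (1982). Additively decomposed quasiconvex functions. \emph{Mathematical Programming}, 24.

Dickson, T. J. (1969). On a problem concerning separating systems of a finite set. \emph{Journal of Combinatorial Theory}, 7.

Dushnik, B., \& Miller, E. W. (1941). Partially ordered sets. \emph{American Journal of Mathematics}, 63.

Fehr, E., \& Schmidt, K. M. (1999). A theory of fairness, competition, and cooperation. \emph{Quarterly Journal of Economics}, 114.

Klee, V., Ladner, R., \& Manber, R. (1984). Signsolvability revisited. \emph{Linear Algebra and its Applications}, 59.

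Neussel, F., \& Stein, O. (2025a). On image space transformations in multiobjective optimization. Preprint, Optimization Online.

Neussel, F., \& Stein, O. (2025b). On supportedness-promoting image space transformations in multiobjective optimization. Preprint, Optimization Online.

Pearce, D. G. (1984). Rationalizable strategic behavior and the problem of perfection. \emph{Econometrica}, 52.

Seymour, P. D. (1974). On the two-colouring of hypergraphs. \emph{Quarterly Journal of Mathematics}, 25.

Sierpiński, W. (1920). Sur les fonctions convexes mesurables. \emph{Fundamenta Mathematicae}, 1.

Spencer, J. (1970). Minimal completely separating systems. \emph{Journal of Combinatorial Theory}, 8.

Sperner, E. (1928). Ein Satz über Untermengen einer endlichen Menge. \emph{Mathematische Zeitschrift}, 27.

Tanaka, T. (1994). Generalized quasiconvexities, cone saddle points, and minimax theorem for vector-valued functions. \emph{Journal of Optimization Theory and Applications}, 81.

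Weinstein, J. (2016). The effect of changes in risk attitude on strategic behavior. \emph{Econometrica}, 84.

\endgroup
\end{document}
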